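\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Supp}{\mathrm{SS}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Homc}{\mathrm{Hom}_{\mathrm{cont}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dimtot}{dimtot}

\title[Independence of $\ell$ without alterations]{Independence of $\ell$ for characteristic cycles and $\varepsilon$-cycles, without alterations}
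\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guignard proved that the characteristic cycle and the characteristic $\varepsilon$-cycle of a compatible system of $\ell$-adic complexes do not depend on $\ell$. We give one short proof of both statements. A general cubic polynomial reduces the problem to a point of the affine line. There it is settled by comparing the product formulas for the projective line and for one of its covers. Neither alterations nor the stability of compatible systems under nearby cycles are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{defM} In \cite{G21}, Guignard attaches to a scheme $X$ and a number field $E$ a triangulated category $M(X,E)$ of families $(\F_\lambda)_\lambda$ of $\lambda$-adic complexes. His article culminates in the theorem that the characteristic cycle and the $\varepsilon$-cycle of $\F_\lambda$ are independent of $\lambda$. Our purpose is to prove this directly.

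Let $k$ be a perfect field of characteristic exponent $p\geq 1$, and let $\mathbb{L}$ be the set of finite places of $E$ prime to $p$. A constructible sheaf $\G$ of $\Ow_E$-modules on a $k$-scheme yields an $E_\lambda$-sheaf $\G_\lambda$ for each $\lambda$ in $\mathbb{L}$. By definition \cite[2.4, 2.5, 2.22, 4.3]{G21}, an object of $M(X,E)$ is obtained, Zariski locally on $X$, by finitely many shifts, cones and Tate twists from families $(Ra_!\G_\lambda)_\lambda$, with $a:Z\to X$ separated of finite presentation. This description is all that we take from that article.

\subsection{}\label{coeff} Suppose that $p>1$. For a field $k'$ containing $k$, with absolute Galois group $G_{k'}$, consider the $\Q$-vector spaces
$$
A=\Q\otimes_\Z\Ow_E[p^{-1}]^\times,\qquad
\Theta_\lambda(k')=\Q\otimes_\Z\Homc(G_{k'},\Ow_{E_\lambda}^\times/\mu_{E_\lambda}),
$$
where $\mu$ stands for the group of roots of unity. We write $\Theta_\lambda(k')$ additively. Let $\deg:G_{k'}\to G_{\mathbb{F}_p}=\widehat{\Z}$ be the restriction map, the geometric Frobenius being identified with $1$. We obtain linear maps
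$$
\rho_\lambda:A\to\Theta_\lambda(k'),\qquad c\mapsto c^{\deg}.
$$
For instance, the class of the cyclotomic character $\chi_{\mathrm{cyc}}$ is $\rho_\lambda(p^{-1})$.

\subsection{}\label{cycles} Let $X$ be smooth over $k$, of pure dimension $d$, and let $\F_\lambda$ be a bounded constructible $\lambda$-adic complex on $X$. Its singular support $\Supp(\F_\lambda)$, taken to be that of the reduction of an integral model, is a closed conical subset of $T^*X$ of pure dimension $d$ \cite[Th.~1.3]{Bei}. It supports Saito's cycle $\CC(\F_\lambda)$, which has integer coefficients \cite[Th.~5.9, 5.18]{Sai}. If $p>1$ and $E$ contains a primitive $p$-th root of unity, it also supports Takeuchi's cycle $\Ec(\F_\lambda)$, which has coefficients in $\Theta_\lambda(k)$ \cite[\S 4]{Ta}.

These cycles are defined by Milnor formulas, of which we need the following case. Let $k'/k$ be a finite extension, $U$ a $k'$-scheme, $j:U\to X$ an \'etale $k$-morphism, and $f:U\to\Aff^1_{k'}=\Spec\, k'[t]$ a function vanishing at a point $u$ of $U(k')$. Suppose that $df$ avoids $j^*\Supp(\F_\lambda)$ on a punctured neighbourhood of $u$. Then the complex $\Phi=R\Phi_f(j^*\F_\lambda)_{\overline{u}}$ of vanishing cycles satisfies
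\begin{align}
-\dimtot\Phi&=(j^*\CC(\F_\lambda),df)_u, \label{milnor1}\\
-\varepsilon_0(\Phi,dt)\circ\Ver_{k'/k}&=[k':k]\,(j^*\Ec(\F_\lambda),df)_u, \label{milnor2}
\end{align}
where $\varepsilon_0$ is the local $\varepsilon$-factor and $\Ver_{k'/k}:G_k^{\mathrm{ab}}\to G_{k'}^{\mathrm{ab}}$ is the transfer.

Takeuchi constructs $\Ec(\F_\lambda)$ when $k$ is the perfection of a finitely generated field. Over other perfect fields, \cite{G21} takes as given the cycle characterized by the same formula, and so do we. Our proof uses \eqref{milnor2} and no finiteness assumption on $k$.

\begin{teo}[cf.\ \ref{end}]\label{thCC} For any smooth $k$-scheme $X$ and any object $\F$ of $M(X,E)$, the cycles $\CC(\F_\lambda)$, for $\lambda$ in $\mathbb{L}$, are all equal.
\end{teo}

\begin{teo}[cf.\ \ref{end}]\label{thE} Suppose in addition that $p>1$ and that $E$ contains a primitive $p$-th root of unity. Then there is a cycle $\Ec(\F)$ on $T^*X$, with coefficients in $A$, such that
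$$
\rho_\lambda(\Ec(\F))=\Ec(\F_\lambda)\quad\text{for every $\lambda$ in $\mathbb{L}$}.
$$
It is unique if the algebraic closure of $\mathbb{F}_p$ in $k$ is finite, and more generally if one of the maps $\rho_\lambda:A\to\Theta_\lambda(k)$ is nonzero.
\end{teo}

These are Theorems 1.7 and 1.9 of \cite{G21}, together with the refinement by the Weil group given there. The latter theorem is stated with a profinite coefficient group, to which $A$ maps. Its uniqueness clause is too strong as printed, and has to be read as above; see \ref{compare}.

\subsection{} The proofs in \cite{G21} go through equivariant versions of $M(X,E)$ and their stability under nearby cycles \cite[Th.~3.9]{G21}. This rests on equivariant semistable alterations and on the monodromy filtration in the semistable case. They also require uniform constructibility and, for $\varepsilon$-cycles, stability under linearized $\varepsilon$-factors \cite[Th.~1.11]{G21}. We neither use nor reprove these intermediate results. We know of no other earlier proof of Theorem \ref{thE}.

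For Theorem \ref{thCC}, the shortest route known to us is that of Saito and Yatagawa \cite[Prop.~3.4]{SY}, which is also the one taken in \cite[Lem.~7.6]{PZZ}. It relies on the construction of a pencil with seven genericity properties \cite[Lem.~2.1--2.3]{SY}, and hence on the fact that the projectivized singular support is generically radicial over its image in the dual projective space. We control a single fibre of a single function instead, and for this two dimension counts suffice.

\subsection{} We keep the plan of \cite{SY}: push forward to a line, then single out one of its points by a cover obtained by approximation, as in \cite[Lem.~3.3]{SY}. Our main observation is that, modulo roots of unity, determinants can be carried along with ranks through this argument at almost no cost. The product formula then accompanies the Grothendieck--Ogg--Shafarevich formula. We claim no novelty for this use of covers; compare also the axiomatic description of $\varepsilon$-cycles for a fixed $\ell$ in \cite[\S 5]{Ta}. Deducing local from global independence of $\ell$ on a curve goes back to Deligne \cite[9.8]{De73}, and cubics are used to separate first order jets in \cite[Lem.~3.19]{Sai}.

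The other inputs are Beilinson's theorem, Grothendieck's trace formula and local monodromy theorem, and Deligne's description of sheaves of rank one. Each result that we quote concerns one prime $\ell$ at a time.

\subsection{} Section \ref{points} treats the spectrum of a field, and Section \ref{curves} treats the line. Section \ref{cubic} constructs the cubic. The two theorems are deduced in Section \ref{indep}.

\section{Ranks and determinants}\label{points}

We fix a finite nonempty subset $\Lambda$ of $\mathbb{L}$; in the end it will have at most two elements. If $p=1$, or if $E$ has no primitive $p$-th root of unity, only Theorem \ref{thCC} is at stake. We then set $A=\Theta_\lambda=0$, and everything concerning determinants and $\varepsilon$-factors is to be ignored.

\subsection{}\label{geom} Let $X$ be of finite type over a field containing $k$. Call a family $(\F_\lambda)_{\lambda\in\mathbb{L}}$ on $X$ \emph{elementary} if $\F_\lambda=Ra_!\G_\lambda(\nu)$, with $a$ and $\G$ as in \ref{defM} and $\nu$ an integer. Call it \emph{geometric} if its class in $\prod_\lambda K_0(D^b_c(X,E_\lambda))$ is a finite integral combination of classes of elementary families.

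Geometric families are stable under shifts, cones, Tate twists and $Rf_!$. By proper base change, they are stable under pullback as well. Every object of $M(X,E)$ is Zariski locally geometric.

\subsection{}\label{unif} For a field $k'$ containing $k$, put $V_\lambda(k')=\Q\oplus\Theta_\lambda(k')$. A complex $\K_\lambda$ on $\Spec(k')$ has an additive invariant
$$
\delta(\K_\lambda)=(\rk\K_\lambda,\det\K_\lambda)\in V_\lambda(k').
$$
Say that an element of $\prod_{\lambda\in\Lambda}V_\lambda(k')$ is \emph{uniform} if it equals $(r,\rho_\lambda(c))_{\lambda\in\Lambda}$ for some $r$ in $\Q$ and $c$ in $A$. Uniform elements form a $\Q$-vector subspace. If $k'/k$ is finite, define
$$
N_{k'/k}:V_\lambda(k')\to V_\lambda(k),\qquad (r,\chi)\mapsto([k':k]\,r,\ \chi\circ\Ver_{k'/k}).
$$
Restricting a character of $G_k$ to $G_{k'}$ and composing with the transfer multiplies it by $[k':k]$. Hence $N_{k'/k}$ preserves uniformity. We drop the index $\lambda$ from an invariant to denote the family of its values for $\lambda$ in $\Lambda$.

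The next statement is a weak form of \cite[Prop.~6.2, 6.8]{G21}. As we ignore roots of unity, one closed point will be enough to prove it.

\begin{prop}\label{field} If $k'$ is any field containing $k$ and $\K$ is a geometric family on $\Spec(k')$, then $\delta(\K)$ is uniform.
\end{prop}

By additivity, we may take $\K_\lambda=Ra_!\G_\lambda(\nu)$. The pair $(a,\G)$ is defined over the spectrum $S$ of a finitely generated subring of $k'$, and the same formula extends $\K$ to $S$. Shrink $S$ so that it is normal and so that, for the finitely many $\lambda$ in $\Lambda$, the residue characteristic of $\lambda$ is invertible on $S$ and $\K_\lambda$ has lisse cohomology sheaves.

Choose a closed point $s$ of $S$. For each place $\lambda$ prime to the characteristic of $k(s)$, the trace formula expresses
$$
P(T)=\det(1-T\,\Frob_s\mid\K_{\lambda,\overline{s}})
$$
as an Euler product which involves only $\nu$ and the stalks of $\G\otimes_{\Ow_E}E$. Thus $P$ is an element of $E[[T]]$ independent of $\lambda$. Being rational over $E_\lambda$, it is rational over $E$. Its leading term at infinity is $b\,(-T)^r$, where $r=\rk\K_{\lambda,\overline{s}}$ and $b=\det(\Frob_s\mid\K_{\lambda,\overline{s}})$. So $r\in\Z$ and $b\in E^\times$ do not depend on $\lambda$. This settles the rank.

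Suppose that $p>1$, and put $m=[k(s):\mathbb{F}_p]$. Since $G_{k(s)}$ is compact, $b$ is a unit at every place in $\mathbb{L}$, that is, $b\in\Ow_E[p^{-1}]^\times$. On a normal connected scheme of finite type over $\mathbb{F}_p$, a lisse sheaf of rank one has finite geometric monodromy \cite[1.3.1, 1.3.4]{De80}. Hence, for $\lambda$ in $\Lambda$, the character
$$
\det\K_\lambda:\pi_1(S)\to\Ow_{E_\lambda}^\times/\mu_{E_\lambda}
$$
factors through the image of $\deg:\pi_1(S)\to\widehat{\Z}$. Its $m$-th power agrees with $b^{\deg}$ at $\Frob_s$, and so on the subgroup $m\widehat{\Z}$, which has finite index. As the target is torsion free, they agree everywhere. Thus $\det\K_\lambda=\rho_\lambda(\frac1m\otimes b)$, as required.

\section{Local factors on curves}\label{curves}

\subsection{}\label{local} Let $Y$ be a connected smooth projective curve over $k$, with generic point $\eta$, and let $\omega$ be a nonzero rational $1$-form on $Y$. For a complex $\K_\lambda$ on $Y$ and a closed point $y$, put
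$$
e_y(\K_\lambda,\omega)=\bigl(a_y(\K_\lambda),\ \varepsilon(Y_{(y)},\K_\lambda,\omega)\bigr)\in V_\lambda(k(y)).
$$
Here $a_y(\K_\lambda)=\rk\K_{\lambda,\overline{\eta}}+\mathrm{Sw}_y\K_{\lambda,\overline{\eta}}-\rk\K_{\lambda,\overline{y}}$ is the conductor, and $\varepsilon$ is the local factor of \cite[1.6, Th.~1.7]{G19} attached to a fixed nontrivial character $\mathbb{F}_p\to E^\times$; see also \cite{Ya}. This is an additive invariant of complexes on the henselization $Y_{(y)}$, and it depends only on the isomorphism class of $(Y_{(y)},\K_\lambda,\omega)$. It has the standard values
\begin{align}
e_y(\K_\lambda,\omega)&=-\delta(\K_{\lambda,y})&&\text{if $\K_\lambda$ is supported at $y$},\label{punct}\\
e_y(\K_\lambda,\omega)&=\bigl(0,\ v_y(\omega)\det(\K_{\lambda,y}(-1))\bigr)&&\text{if $\K_\lambda$ is lisse on $Y_{(y)}$}.\label{lisse}
\end{align}
The Grothendieck--Ogg--Shafarevich formula \cite[X 7.1]{SGA5} and the product formula (\cite[3.2.1.1]{Lau} over finite fields, \cite[Th.~1.9]{G19} over perfect fields) are the two components of the identity
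\begin{equation}\label{global}
\sum_{y}N_{k(y)/k}\,e_y(\K_\lambda,\omega)=\chi(Y,\Ow_Y)\rk(\K_{\lambda,\overline{\eta}})\cdot(2,\chi_{\mathrm{cyc}})-\delta(R\Gamma(Y_{\overline{k}},\K_\lambda))
\end{equation}
in $V_\lambda(k)$. The signs in the product formula have disappeared, since they are roots of unity. By Proposition \ref{field}, the right side is uniform for a geometric family $\K$. Writing $\equiv$ for equality modulo uniform elements, we therefore have
\begin{equation}\label{sum}
\sum_{y}N_{k(y)/k}\,e_y(\K,\omega)\equiv0.
\end{equation}

\begin{lem}\label{unip} Let $\K$ be a geometric family on $Y$. If the inertia group at $y$ acts unipotently on the cohomology of $\K_{\lambda,\overline{\eta}}$ for all $\lambda$ in $\Lambda$, then $e_y(\K,\omega)\equiv0$.
\end{lem}

As representations of the decomposition group at $y$, these cohomology groups have unramified Jordan--H\"older factors. The alternating sum of the factors thus extends to a virtual lisse sheaf $\Lc_\lambda$ on $Y_{(y)}$. The difference $[\K_\lambda]-[\Lc_\lambda]$ is the class of a virtual sheaf supported at $y$, so \eqref{punct} and \eqref{lisse} give
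$$
e_y(\K,\omega)=\delta(\Lc_y)-\delta(\K_y)+\bigl(0,\ v_y(\omega)\det(\Lc_y(-1))\bigr).
$$
Proposition \ref{field} for the function field of $Y$ gives $\delta(\K_{\lambda,\eta})=(r,\rho_\lambda(c))$, with $r$ and $c$ independent of $\lambda\in\Lambda$. The decomposition group surjects onto $G_{k(y)}$, compatibly with $\deg$, so $\delta(\Lc_{\lambda,y})=(r,\rho_\lambda(c))$ too. As $\chi_{\mathrm{cyc}}=\rho_\lambda(p^{-1})$, the first and third terms are uniform. So is the second, by Proposition \ref{field} for $k(y)$.

\begin{prop}\label{line} Let $\K$ be a geometric family on $\Aff^1_k$, and let $\Phi_\lambda=R\Phi_{\mathrm{id}}(\K_\lambda)_{\overline{0}}$. Then $(\dimtot\Phi_\lambda,\ \varepsilon_0(\Phi_\lambda,dt))_{\lambda\in\Lambda}$ is uniform.
\end{prop}

By definition, this pair is the value of $e_0(-,dt)$ on the extension by zero of $\Phi_\lambda$ to the henselization at $0$. The class of that extension differs from $[\K_\lambda]$ by the lisse complex with stalk $\K_{\lambda,0}$, on which $e_0(-,dt)$ vanishes by \eqref{lisse}. So we must show that $e_0(\K,dt)\equiv0$.

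By additivity we may take $\K$ elementary. Extend it by zero to $\Pj^1_k$, and let $\Sigma$ be a finite set of closed points, containing $0$, outside which $\K_\lambda$ is lisse for all $\lambda$ in $\Lambda$.

Grothendieck's monodromy theorem \cite[Appendix]{ST} says that an open subgroup of inertia acts unipotently on any $\ell$-adic Galois representation of a complete discretely valued field, provided that no finite extension of the residue field contains all roots of unity of $\ell$-power order. Being elementary, $\K$ is defined over the perfection of a finitely generated subfield of $k$, and such a field has this property. The conclusion persists after extending scalars to $k$. Hence there is a finite separable extension $L$ of $k((t))$, of degree $m$ say, whose inertia group acts unipotently on the cohomology of $\K_{\lambda,\overline{\eta}}$ for all $\lambda$ in $\Lambda$.

By weak approximation, choose a monic polynomial of degree $m$ over $k(t)$ which is close at $0$ to the minimal polynomial of a generator of $L$, and close at each other point of $\Sigma$ to a split separable polynomial. By Krasner's lemma it defines a connected smooth projective curve $Y$, with a separable morphism $g:Y\to\Pj^1_k$ of degree $m$, such that:
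\begin{enumerate}
\item there is a single point above $0$, and its local field is $L$;
\item each point of $\Sigma\setminus\{0\}$ splits completely.
\end{enumerate}
Put $\sigma=\sum_{x\in\Sigma\setminus\{0\}}N_{k(x)/k}\,e_x(\K,dt)$. Formula \eqref{sum} on $\Pj^1_k$ and Lemma \ref{unip} give
$$
e_0(\K,dt)+\sigma\equiv0.
$$
Now apply \eqref{sum} to $(Y,g^*\K,g^*dt)$. By (2), the points above $\Sigma\setminus\{0\}$ contribute $m\sigma$. Lemma \ref{unip} applies at every other point, including the one above $0$ by (1). Thus $m\sigma\equiv0$. It follows that $\sigma\equiv0$, and then that $e_0(\K,dt)\equiv0$.

\section{Vanishing cycles of a general cubic}\label{cubic}

\subsection{}\label{micro} We recall the property that defines the singular support \cite[1.2, 1.3]{Bei}. Let $B\subseteq T^*\Pj^n$ be closed and conical, and let $q:Y\to\Pj^n$ and $t:Y\to\Aff^1$ be morphisms from a smooth scheme. The pair $(q,t)$ is \emph{$B$-transversal} at a geometric point $y$ if the only relation
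$$
q^*\alpha=c\,dt\quad\text{in }T^*_yY,
$$
with $\alpha\in B_{q(y)}$ and $c$ a scalar, is the one with $\alpha=0$ and $c=0$. This condition is open in $y$. Where it holds, $R\Phi_t(q^*\mathcal{H})$ vanishes for every complex $\mathcal{H}$ whose singular support lies in $B$. The $\lambda$-adic case follows from the case of finite coefficients by Nakayama's lemma.

\begin{prop}\label{isolate} Let $U$ be a smooth affine $k$-scheme of pure dimension $d$, let $u\in U(k)$ and $\xi\in T^*_uU$, and let $C\subseteq T^*U$ be closed of dimension at most $d$. Let $(\F_\lambda)_{\lambda\in\Lambda}$ be any bounded constructible complexes on $U$. After a finite extension of $k$, there is a function $f:U\to\Aff^1_k$ such that:
\begin{enumerate}
\item $f(u)=0$ and $df(u)=\xi$;
\item the section $df$ meets $C$ in finitely many points;
\item for each $\lambda$ in $\Lambda$, there is a Galois equivariant isomorphism
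$$
R\Phi_{\mathrm{id}}(Rf_!\F_\lambda)_{\overline{0}}\simeq R\Phi_f(\F_\lambda)_{\overline{u}}.
$$
\end{enumerate}
\end{prop}

Embed $U$ as a closed subscheme of $\Aff^n=\{x_0\neq0\}\subset\Pj^n$, with $u$ at the origin, and let $\iota:U\to\Pj^n$ be the inclusion. Let $B\subseteq T^*\Pj^n$ be the union of the zero section and of the sets $\Supp(\iota_!\F_\lambda)$ for $\lambda$ in $\Lambda$. It has dimension $n$ by Beilinson's theorem. Fix a linear form $l_0$ in $x_1,\dots,x_n$ such that $d(l_0/x_0)$ restricts to $\xi$ at $u$. Let $W$ be the affine space of $n$-tuples $w=(l_1,\dots,l_n)$ of linear forms in $x_0,\dots,x_n$, and put
$$
H=x_0^2l_0+x_1^2l_1+\dots+x_n^2l_n,\qquad f=(H/x_0^3)_{|U}.
$$
Then (1) holds for every $w$.

The charts $\Omega_i=\{x_i\neq0\}$, for $1\leq i\leq n$, cover $\Pj^n\setminus\{u\}$. On $\Omega_i$, the function $h_i=H/x_i^3$ is the sum of $l_i/x_i$, which is an arbitrary affine linear function, and of terms not involving $l_i$. So the value and the differential of $h_i$ at any point can be prescribed freely. The same is true of $f=(x_i/x_0)^3h_i$ at any point of $U\cap\Omega_i$. The two maps
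\begin{align*}
W\times\Omega_i&\to\Aff^1\times T^*\Omega_i,&(w,x)&\mapsto(h_i(x),dh_i(x)),\\
W\times(U\setminus\{u\})&\to T^*(U\setminus\{u\}),&(w,x)&\mapsto df(x),
\end{align*}
are therefore surjective affine linear maps of vector bundles, and in particular are smooth.

The inverse image of $C$ under the second map has codimension at least $d$, hence dimension at most $\dim W$. So (2) holds for general $w$. The inverse image of $\{0\}\times B$ under the first map has codimension at least $n+1$, hence dimension less than $\dim W$. So for general $w$, and all $i\geq 1$,
\begin{equation}\label{avoid}
dh_i(x)\notin B\quad\text{whenever $x\in\Omega_i$ and $H(x)=0$}.
\end{equation}
After a finite extension of $k$, we can fix a rational point $w$ with both properties.

It remains to prove (3). Let $Y\subset\Pj^n\times\Aff^1$ be the hypersurface $H=tx_0^3$, with projections $q$ and $t$. Above $\Aff^n$ it is the graph of $H/x_0^3$. Thus $q^*\iota_!\F_\lambda$ is the extension by zero of $\F_\lambda$ along the graph $U\to Y$ of $f$. Since $t$ is proper, we get
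$$
Rt_*q^*\iota_!\F_\lambda\simeq Rf_!\F_\lambda.
$$
Let $y=(x,0)$ be a geometric point of $Y$ with $x\neq u$, say $x\in\Omega_i$. By \eqref{avoid} we have $dh_i(x)\neq0$. So $t$ is smooth at $y$, and its fibre has tangent space $\ker dh_i(x)$. Suppose that $q^*\alpha=c\,dt$ with $\alpha\in B_x$. Then $\alpha$ vanishes on this tangent space, so it is a multiple of $dh_i(x)$. As $B$ is conical, \eqref{avoid} forces $\alpha=0$, and then $c=0$.

By \ref{micro}, the vanishing cycles of $q^*\iota_!\F_\lambda$ along $t=0$ are therefore supported at $(u,0)$. Their stalk there is $R\Phi_f(\F_\lambda)_{\overline{u}}$, because $U\to Y$ is a closed immersion near that point. Vanishing cycles commute with proper direct images, and (3) follows.

\section{Independence of $\ell$}\label{indep}

Let $X$ be a smooth $k$-scheme and let $\F$ be an object of $M(X,E)$. Treating connected components separately, we take $X$ of pure dimension $d$.

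\begin{prop}\label{main} Let $D\subseteq T^*X$ be an irreducible closed subset of dimension $d$, and let $z_\lambda\in V_\lambda(k)$ be the pair formed by its coefficients in $\CC(\F_\lambda)$ and $\Ec(\F_\lambda)$. Then $(z_\lambda)_{\lambda\in\Lambda}$ is uniform.
\end{prop}

Let $C$ be the union of the $\Supp(\F_\lambda)$ for $\lambda$ in $\Lambda$. If $D$ is not a component of $C$, these $z_\lambda$ all vanish. Otherwise, choose a closed point of $D$ lying on no other component of $C$, and an affine open neighbourhood $X_0$ of its image in $X$ on which $\F$ is geometric. For a large enough finite extension $k'$ of $k$, this point lifts to a $k'$-point $(u,\xi)$ of $T^*U$, where $U=X_0\otimes_kk'$. Let $j:U\to X$ be the projection. Enlarging $k'$, we obtain from Proposition \ref{isolate}, applied to $j^*C$ and $j^*\F$, a function $f:U\to\Aff^1_{k'}$.

By \ref{isolate}(1) and (2), the section $df$ meets $j^*D$ at $u$ with a finite multiplicity $\kappa>0$, and the other components of $C$ contribute nothing at $u$. With $\Phi_\lambda=R\Phi_f(j^*\F_\lambda)_{\overline{u}}$, formulas \eqref{milnor1} and \eqref{milnor2} read
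$$
\kappa\,[k':k]\,z_\lambda=-N_{k'/k}\bigl(\dimtot\Phi_\lambda,\ \varepsilon_0(\Phi_\lambda,dt)\bigr)\qquad(\lambda\in\Lambda).
$$
By \ref{isolate}(3), the $\Phi_\lambda$ are the vanishing cycles at $0$ of the geometric family $Rf_!j^*\F$ on $\Aff^1_{k'}$. The right side is thus uniform, by Proposition \ref{line} over $k'$ and by \ref{unif}. Since $\kappa$ does not depend on $\lambda$, this proves the proposition.

\subsection{}\label{end} Theorem \ref{thCC} follows by letting $\Lambda$ consist of any two places.

We turn to Theorem \ref{thE}. If $\ell$ is the residue characteristic of $\lambda$, then $\Ow_{E_\lambda}^\times/\mu_{E_\lambda}$ is a free $\Z_\ell$-module into which $\Ow_E[p^{-1}]^\times/\mu_E$ injects. Hence $\rho_\lambda:A\to\Theta_\lambda(k)$ is injective if $\deg(G_k)$ has nonzero image in $\Z_\ell$, and is zero otherwise. When the algebraic closure of $\mathbb{F}_p$ in $k$ is finite, $\deg(G_k)$ is open, so every $\rho_\lambda$ is injective.

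By Proposition \ref{main}, the coefficients of $\Ec(\F_\lambda)$ lie in $\rho_\lambda(A)$ for each $\lambda$. If all the $\rho_\lambda$ vanish, we take $\Ec(\F)=0$. Otherwise, fix $\lambda_0$ such that $\rho_{\lambda_0}$ is injective. There is then exactly one cycle $\Ec(\F)$ with coefficients in $A$ whose image under $\rho_{\lambda_0}$ is $\Ec(\F_{\lambda_0})$. For any $\lambda$, Proposition \ref{main} with $\Lambda=\{\lambda_0,\lambda\}$ gives $\rho_\lambda(\Ec(\F))=\Ec(\F_\lambda)$. This completes the proof of Theorem \ref{thE}.

\subsection{}\label{compare} We compare this with the wording of \cite[Th.~1.9]{G21}. Put $\Gamma=\Ow_E[p^{-1}]^\times/\mu_E$, a free abelian group of finite positive rank. The coefficients there are taken in
$$
\widehat{A}=\Q\otimes_\Z\Homc(G_k,\widehat{\Gamma}).
$$
Every $\rho_\lambda$ factors through the map $A\to\widehat{A}$, $c\mapsto c^{\deg}$. So the image of our cycle is a cycle of the required kind, over any perfect field $k$.

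When the algebraic closure of $\mathbb{F}_p$ in $k$ is finite, the Weil group $W_k=G_k\times_{\widehat{\Z}}\Z$ is an extension of an infinite cyclic group by a compact group. Every continuous homomorphism to the discrete group $\Gamma$ kills the compact one. Hence $c\mapsto c^{\deg}$ identifies $A$ with $\Q\otimes_\Z\Homc(W_k,\Gamma)$. We thus recover existence and uniqueness with these coefficients, which is what the proof of \cite[Cor.~6.9]{G21} establishes.

Uniqueness among all cycles with coefficients in $\widehat{A}$ fails already for $k=\mathbb{F}_p$ and $X$ nonempty. Indeed, a nonzero continuous homomorphism from $G_k$ to the factor $\Gamma\otimes\Z_p$ of $\widehat{\Gamma}$ is nonzero in $\widehat{A}$, but it becomes trivial in each of the pro-$\ell$ groups $\Ow_{E_\lambda}^\times/\mu_{E_\lambda}$. Adding the zero section with this coefficient to one solution gives another.

\begin{rema} Suppose that $k$ is finite. The same proof then gives both theorems for every family $(\F_\lambda)_{\lambda\in\mathbb{L}}$ whose local $L$-factors at closed points lie in $E(T)$ and are independent of $\lambda$, whether or not it belongs to $M(X,E)$. Indeed, such families on $k$-schemes of finite type are stable under pullback and, by the trace formula, under $Rf_!$. Proposition \ref{field} is needed only for finite fields and for function fields of curves, and its proof applies with $S$ the point itself or a dense open subset of the curve. Finally, the monodromy theorem holds for all $\lambda$-adic sheaves on curves over $k$, so the reduction to elementary families in Proposition \ref{line} can be omitted.
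\end{rema}

\end{document}
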